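\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rtsp}{\operatorname{rtsp}}
\newcommand{\Rid}{\operatorname{Rid}}
\newcommand{\Spec}{\operatorname{Spec}}

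\begin{document}

\title[Weighted centers]{Weighted centers: Bi-Lipschitz invariance, riso-stratifications, ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical weighted center of an ideal and its resolution invariant are preserved by bi-Lipschitz homeomorphisms and by risometries.
In answer to a question of Monreal, we deduce that singularities in characteristic zero can be resolved by weighted blowups along riso-strata.
His conjecture that the riso-triviality space lies in the ridge fails for a normal complete intersection.
\end{abstract}

\maketitle

\section*{Introduction}

The invariants that steer resolution of singularities are built from derivatives and well-chosen coordinates, but they depend on less than the analytic structure.
Hironaka \cite{HiId} showed that the order of an idealistic exponent can be read off from its permissible blowups.
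Schober \cite{Sch} proved the same for the idealistic tangent cone and for the number $\delta$ attached to the characteristic polyhedron \cite{HiPoly}.
In characteristic zero, Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and McQuillan \cite{McQ} assemble such data into a single invariant and a single weighted center.
We show here that both are determined by metric data.

Topological data do not suffice, not even for the multiplicity of an isolated hypersurface singularity \cite{OAI}.
On the metric side, the multiplicity of a holomorphic function is a bi-Lipschitz invariant by Risler and Trotman \cite{RT}.
Bivi\`a-Ausina and Fukui \cite{BF} introduced bi-Lipschitz equivalence of ideals and proved the invariance of the {\L}ojasiewicz exponent and the log canonical threshold.
The rank of a map and the corank of a function are treated in \cite{NRT,Ng}, and the exponents of complex Brieskorn--Pham singularities in \cite{BP}.

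\smallskip

Let $I$ be a non-zero proper ideal of real or complex analytic germs in $n$ variables.
Its \emph{invariant} $\inv(I)=(a_1\le\dots\le a_n)$, with $a_i\in\IQ_+\cup\{\infty\}$, is the lexicographically largest sequence such that, in suitable coordinates $(x)$, every monomial $x^\alpha$ occurring in an element of $I$ satisfies $\sum\alpha_i/a_i\ge1$.
Such coordinates define the \emph{canonical center} $(x_1^{a_1},\dots,x_n^{a_n})$.
We write $\|I\|$ for the Euclidean norm of a finite system of generators, and $\asymp$ for equality up to bounded factors near the origin.

\begin{MainThm}[Theorem~\ref{Thm:Lip}]\label{A}
Let $\varphi$ be a germ of a bi-Lipschitz homeomorphism of $(\IR^n,0)$ or $(\IC^n,0)$ such that $\|I\|\circ\varphi\asymp\|J\|$.
Then $\inv(I)=\inv(J)$.
If $(x_i^{a_i})$ and $(y_i^{a_i})$ are the canonical centers of $I$ and $J$, then
\[
\max_{a_i<\infty}\|x_i\circ\varphi\|^{a_i}\asymp\max_{a_i<\infty}\|y_i\|^{a_i}.
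\]
\end{MainThm}

The order, the rank and the corank can be read off from $\inv(I)$.
So can the dimension of the directrix and the number $\delta$, which are therefore bi-Lipschitz invariants as well (Corollary~\ref{Cor:Lip}).
The singularities need not be isolated, and $\varphi$ need not be subanalytic.

\smallskip

The proof takes place over a valued field and applies equally to the \emph{risometries} of Bradley-Williams and Halupczok \cite{BWH}.
With these maps they attach to a point $a$ of a variety $X$ the riso-triviality space $\rtsp_a(X)$, and to $X$ a canonical stratification $(S_d)_d$, the \emph{riso-stratification}.
Monreal \cite{Mon} proved that these notions are intrinsic and raised two problems on their relation to resolution.
He asked whether $X$ can be resolved by repeatedly blowing up regular centers of the form $S_{\le d}=\bigcup_{i\le d}S_i$, and he mentioned weighted blowups as an alternative \cite[Question~1.6]{Mon}.
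As a step towards this, he conjectured that $\rtsp_a(X)$ is contained in the ridge $\Rid_a(X)$ of the tangent cone \cite[Conjecture~1.8]{Mon}.

Risometries see only the points of $X$, and the canonical center of the ideal of $X$ turns out to be unsuitable in higher codimension (Remark~\ref{Rk:ideal}).
We use instead an ideal which describes the multiplicity, following Villamayor \cite{Vi}.
This gives an invariant $\inv_a(X)$, whose first entry is the multiplicity, and a weighted center with smooth support $Z_a$.
Let $k$ be algebraically closed of characteristic zero, and let $X$ be a reduced closed subscheme of pure dimension of a smooth $k$-variety $M$, with $0<\dim X<\dim M$.

\begin{MainThm}[Theorems~\ref{Thm:riso} and~\ref{Thm:strata}]\label{B}
The invariant $\inv_a(X)$ and the center of $X$ at $a$ are preserved by risometries.
We have $\rtsp_a(X)\subseteq T_aZ_a$, and $a\mapsto\inv_a(X)$ is locally constant on every riso-stratum.
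\end{MainThm}

Over $\IC$ the invariant is also constant along Lipschitz flows preserving $X$ (Corollary~\ref{Cor:flow}).

\begin{MainThm}[Theorem~\ref{Thm:res}]\label{C}
There is a canonical sequence of weighted blowups $M_N\to\dots\to M_0=M$ of smooth Deligne--Mumford stacks, with strict transforms $X_i\subset M_i$, such that $X_N$ is smooth.
The center in $M_i$ is supported on a smooth closed substack of the singular locus of $X_i$ which is a union of connected components of riso-strata of $X_i$.
\end{MainThm}

These supports need not be whole skeleta $S_{\le d}$.
Some such change in the question is necessary: with ordinary blowups of skeleta the answer is negative, by a known example (Example~\ref{Ex:ordinary}).
The conjecture is false as well, even for normal germs, for which a proof was announced in \cite{Mon}.

\begin{MainThm}[Theorem~\ref{Thm:ridge}]\label{D}
There is a normal complete intersection $X\subset\IA^9_k$ with $\rtsp_0(X)\ne0$ and $\Rid_0(X)=0$.
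\end{MainThm}

\noindent{\em Remark on notation:}
For a multi-index $\alpha$ we put $|\alpha|=\sum\alpha_i$ and $\langle\alpha,w\rangle=\sum\alpha_iw_i$.
Otherwise $|\cdot|$ denotes a valuation, written multiplicatively and extended to vectors by taking the maximum.
Points of varieties are closed points.

\section{Weighted centers and their gauges}

Let $k$ be a field of characteristic zero.
Let $K\supset k$ be a non-trivially valued field with divisible value group, valuation ring $\cO\supset k$, maximal ideal $\fm$, and residue map $\res\colon\cO\to\cO/\fm=k$.
We work with a regular local ring $R$ of dimension $n$ in one of two situations.
\begin{enumerate}
\item[(alg)] The fields $k$ and $K$ are algebraically closed, and $R=k\langle x_1,\dots,x_n\rangle$ is the henselization of $\cO_{\IA^n,0}$.
\item[(an)] We have $k=\IR$ or $\IC$, and $R$ is the ring of convergent power series.
The field $K$ is the ultrapower of $k$ for a non-principal ultrafilter on $\mathbb N$, and $\cO$ consists of the classes of bounded sequences.
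\end{enumerate}
Put $U:=\fm^n$.
In both cases each $f\in R$ defines a function $U\to\cO$, and for $p,h\in U$ Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\Big|f(p+h)-\sum_{|\alpha|<N}\frac{\partial^\alpha f(p)}{\alpha!}h^\alpha\Big|\le|h|^N .
\end{equation}
By \emph{coordinates} we mean a regular system of parameters of $R$.
They define an isometric bijection of $U$.
For an ideal $I=\langle f_1,\dots,f_l\rangle$, the function $|I|:=\max|f_j|$ does not depend on the generators.

\begin{Def}
A \emph{center} $(x;w)$ consists of coordinates $(x)$ and rational weights $w_1\ge\dots\ge w_n\ge0$ with $w_1>0$.
Its \emph{support} is $V(x_i\mid w_i>0)$, and its \emph{gauge} is the function
\[
\sigma:=\max_{w_i>0}|x_i|^{1/w_i}
\]
on $U$.
For $f\in R$, let $\nu(f)$ be the least weight $\langle\alpha,w\rangle$ of a monomial $x^\alpha$ occurring in $f$.
The center is \emph{admissible} for $I$ if $\nu(f)\ge1$ for all $f\in I$.
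We identify centers having the same weights and the same $\nu$.
\end{Def}

\begin{Lem}\label{Lem:gauge}
For $f\in R$ and $b\in\IQ_+$, we have $\nu(f)\ge b$ if and only if $|f|\le\sigma^b$ on $U$.
\end{Lem}

\begin{proof}
If $\nu(f)\ge b$, then $f$ lies in the ideal generated by the monomials of weight at least $b$, since $R\to\widehat R$ is faithfully flat.
Each of them is bounded by $\sigma^b$.

Suppose $\nu(f)<b$.
Replace the zero weights by a positive rational number so small that $f$ has order $b'<b$ for the new weights $w'$.
Choose $\xi\in k^n$ at which the $w'$-initial form of $f$ does not vanish, a common denominator $N$ of the $w_i'$, and $0\ne\lambda\in\fm$.
At the point with $x_i=\xi_i\lambda^{Nw_i'}$ we get $\sigma\le|\lambda|^N$ and $|f|=|\lambda|^{Nb'}>\sigma^b$.
\end{proof}

We need a description of the canonical center in which each coordinate of positive weight is a derivative of an element of $I$.
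It is a variant of the constructions in \cite{ATW,McQ}; see also \cite{Bra}.
Its first step is the familiar extraction of the directrix by differential operators, as in \cite{Gi,Sch}.

\begin{Con}\label{Con}
Let $I\subset R$ be a non-zero proper ideal.
Suppose we are given coordinates $(x)$, an integer $e$, and weights $w_1\ge\dots\ge w_e>0$ such that
\[
w(\gamma):=(w_1,\dots,w_e,\gamma,\dots,\gamma)
\]
is admissible for some $\gamma<w_e$.
We start with any coordinates, $e=0$ and $w_0:=\infty$.
If $e=n$ we stop.

Otherwise let $\gamma\ge0$ be minimal with $w(\gamma)$ admissible.
It is the supremum of $0$ and the numbers $(1-\sum_{i\le e}\alpha_iw_i)/\sum_{i>e}\alpha_i$, where $x^\alpha$ occurs in an element of $I$ and involves some $x_i$ with $i>e$.
Only finitely many $\alpha$ give a value above any fixed positive number, so $\gamma$ is rational.
If $\gamma=0$ we stop, with the center $(x;w(0))$.

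Let $\gamma>0$, and let $\mathcal P$ be the space of the parts of $w(\gamma)$-weight $1$ of the elements of $I$.
For $P\in\mathcal P$ and $\langle\alpha,w(\gamma)\rangle=1-\gamma$, the derivative $\partial^\alpha P$ is a linear form in $x_{e+1},\dots,x_n$.
Let $L$ be the span of these forms.
If a constant vector field $\xi$ in these variables annihilates $L$, then $\partial_\xi P$ is homogeneous of weight $1-\gamma$ and all its coefficients vanish.
Hence $\mathcal P\subset k[x_1,\dots,x_e,L]$, and $L\ne0$ by the minimality of $\gamma$.
Put $e':=e+\dim L$ and choose elements
\begin{equation}\label{eq:new}
\widetilde x_i=\partial^{\alpha(i)}f_i,\qquad f_i\in I,\quad\langle\alpha(i),w(\gamma)\rangle=1-\gamma\qquad(e<i\le e'),
\end{equation}
whose parts of weight $\gamma$ form a basis of $L$.
Complete $(x_1,\dots,x_e,\widetilde x_{e+1},\dots,\widetilde x_{e'})$ to coordinates by some of the old $x_i$ with $i>e$, and set $w_i:=\gamma$ for $e<i\le e'$.

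The $w(\gamma)$-filtration depends only on $x_1,\dots,x_e$ and the maximal ideal, so it is unchanged.
In the new coordinates, the monomials of weight $1$ in elements of $I$ involve only the first $e'$ variables.
All other monomials have weight at least $1+\eta$, for some rational $\eta>0$.
Thus the last $n-e'$ weights can be lowered to $\gamma/(1+\eta)$, and we continue with $e'$ in place of $e$.
\end{Con}

The result is an admissible center with $w_1=1/\ord(I)$.
Its independence of the choices will follow from the next section.

\section{Tame isometries and invariance of the center}

Let $\varphi\colon U\to U$ be a bijection with $|\varphi(p)-\varphi(q)|=|p-q|$ for all $p,q$.
For $q\in U$ and $0\ne\lambda\in\fm$, it induces the \emph{residual map}
\[
\varphi_{q,\lambda}\colon k^n\to k^n,\qquad\xi\mapsto\res\frac{\varphi(q+\lambda\xi)-\varphi(q)}{\lambda}.
\]

\begin{Def}
We call $\varphi$ \emph{tame} if each residual map $\psi$ has the following property:
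if $V,W\subseteq k^n$ are linear subspaces of the same dimension and $\psi(V)\subseteq W$, then $\psi(V)$ is Zariski dense in $W$.

As in \cite{BWH}, a bijection $\varphi\colon U\to U$ is a \emph{risometry} if
\[
|\varphi(p)-\varphi(q)-(p-q)|<|p-q|\qquad\text{for all }p\ne q.
\]
\end{Def}

We do not require $\varphi(0)=0$.
A residual map of a tame isometry cannot send a linear subspace into one of smaller dimension.
The residual maps of a change of coordinates are linear, so tameness does not depend on the coordinates in the source or the target.

\begin{Ex}\label{Ex:tame}
(1) Risometries are tame, since their residual maps are the identity.

(2) In situation (an), a germ of a bi-Lipschitz homeomorphism of $(k^n,0)$ induces an isometric bijection of $U$.
Its residual maps are limits of rescalings, like those used by Sampaio \cite{Sa}, and they are bi-Lipschitz with the same constant.
By invariance of domain, $\psi(V)$ is open in $W$ in the Euclidean topology.
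Hence the isometry is tame.
\end{Ex}

The next lemma is a valuative analog of the Remez inequality.
It lets us differentiate a bound that is known only on the image of a box.

\begin{Lem}\label{Lem:box}
Let $\varphi$ be tame, $(x)$ and $(x')$ coordinates, $q\in U$ and $p=\varphi(q)$.
For radii $r_1,\dots,r_n<1$ in $|K^\times|$, consider the boxes
\[
Q=\{\,|x_i'-x_i'(q)|\le r_i\text{ for all }i\,\},\qquad P=\{\,|x_i-x_i(p)|\le r_i\text{ for all }i\,\},
\]
and assume $\varphi(Q)\subseteq P$.
Let $f\in R$ satisfy $|f|\le\varepsilon$ on $\varphi(Q)$, where $\varepsilon\ge(\max r_i)^N$ for some $N$.
Then the derivatives with respect to $(x)$ satisfy
\[
|\partial^\alpha f(p)|\,r^\alpha\le\varepsilon\qquad\text{for all }\alpha.
\]
\end{Lem}

\begin{proof}
We may assume that $(x)$ and $(x')$ are the standard coordinates.
Choose $\lambda_i$ with $|\lambda_i|=r_i$, taking equal elements for equal radii.
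Define $\pi\colon Q\to k^n$ by $\pi_i(q'):=\res((\varphi_i(q')-p_i)/\lambda_i)$.
We claim that $\pi(Q)$ is Zariski dense.

Let $G\ne0$ be a polynomial over $k$.
We go through the distinct radii $r$ in decreasing order.
Suppose we have $q'\in Q$ such that $G$ remains non-zero when $\pi_i(q')$ is substituted for the variables with $r_i>r$.
Let $\lambda$ be the chosen element with $|\lambda|=r$, and let $V:=\{\xi\in k^n\mid\xi_i=0\text{ if }r_i<r\}$.
For $\xi\in V$ we have $q'+\lambda\xi\in Q$.
Since $\varphi(Q)\subseteq P$, the map $\psi:=\varphi_{q',\lambda}$ sends $V$ into $V$, and so has dense image there.
Moreover,
\[
\pi_i(q'+\lambda\xi)=\begin{cases}\pi_i(q')&\text{if }r_i>r,\\ \pi_i(q')+\psi_i(\xi)&\text{if }r_i=r.\end{cases}
\]
Thus, for a suitable $\xi\in V$, the polynomial $G$ remains non-zero when $\pi_i(q'+\lambda\xi)$ is substituted for all variables with $r_i\ge r$.
After the last radius we have a point of $\pi(Q)$ where $G$ does not vanish.

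Now let $T(\xi):=\sum_{|\alpha|<N}\partial^\alpha f(p)\lambda^\alpha\xi^\alpha/\alpha!$, where $\lambda^\alpha=\prod\lambda_i^{\alpha_i}$, and let $\mu$ be a coefficient of $T$ with $|\mu|$ maximal.
If $|\mu|>\varepsilon$, then by \eqref{eq:Taylor} the non-zero polynomial $\res(T/\mu)$ vanishes on $\pi(Q)$, which is impossible.
This proves the assertion for $|\alpha|<N$.
For $|\alpha|\ge N$ it follows from $|\partial^\alpha f|\le1$.
\end{proof}

\begin{Thm}\label{Thm:main}
Let $(x;w)$ be a center obtained from $I$ by Construction~\ref{Con}, with gauge $\sigma$.
Let $(x';w')$ be any center, with gauge $\sigma'$, and let $\varphi$ be a tame isometry such that
\[
|I|\circ\varphi\le\sigma' .
\]
Then $w\le w'$ in the lexicographic order.
If $w=w'$, then $\sigma\circ\varphi\le\sigma'$.
\end{Thm}

\begin{proof}
Assume $w'\le w$ lexicographically.
It suffices to show, for each $e$ occurring in the construction, that
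\begin{equation}\label{eq:ind}
w_i'=w_i\quad\text{and}\quad|x_i\circ\varphi|\le(\sigma')^{w_i}\qquad\text{for }i\le e.
\end{equation}
Indeed, at the last stage the remaining $w_i$ vanish, and then so do the remaining $w_i'$.

There is nothing to prove for $e=0$.
Suppose \eqref{eq:ind} holds and the construction passes from $e$ to $e'$, with weight $\gamma>0$.
Our assumption gives $w_i'\le\gamma$ for $i>e$.

First we bound the new coordinates.
Let $q\in U$ and let $\varepsilon\in|K^\times|$ satisfy $\sigma'(q)\le\varepsilon<1$.
Let $Q$ be the box around $q$ in the coordinates $(x')$ with radii
\[
(r_1,\dots,r_n):=(\varepsilon^{w_1},\dots,\varepsilon^{w_e},\varepsilon^\gamma,\dots,\varepsilon^\gamma).
\]
Since $r_i\le\varepsilon^{w_i'}$, we have $\sigma'\le\varepsilon$ on $Q$.
Hence on $\varphi(Q)$ we have $|I|\le\varepsilon$ and, by \eqref{eq:ind}, $|x_i|\le r_i$ for $i\le e$.
Also, $\varphi(Q)$ has diameter at most $\varepsilon^\gamma$.
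Therefore $\varphi(Q)$ lies in the box around $\varphi(q)$ with the same radii, for any coordinates beginning with $x_1,\dots,x_e$.
We take those in which the derivatives \eqref{eq:new} were formed.
Lemma~\ref{Lem:box} yields
\[
|x_i(\varphi(q))|=|\partial^{\alpha(i)}f_i(\varphi(q))|\le\varepsilon^{1-\langle\alpha(i),w(\gamma)\rangle}=\varepsilon^\gamma\qquad(e<i\le e').
\]
As $\varepsilon$ was arbitrary, $|x_i\circ\varphi|\le(\sigma')^\gamma$ for these $i$.

It remains to exclude $w'_{e'}<\gamma$.
In that case choose a rational $\gamma'$ with $w'_{e'}<\gamma'<\gamma$, some $\varepsilon<1$ in $|K^\times|$, and $\lambda$ with $|\lambda|=\varepsilon^{\gamma'}$.
Consider the points $q$ with $x_i'(q)=0$ for $i<e'$ and $|x_i'(q)|\le|\lambda|$ for $i\ge e'$.
They satisfy $\sigma'(q)\le\varepsilon$, and so $|x_i(\varphi(q))|\le\varepsilon^\gamma<|\lambda|$ for all $i\le e'$.
Thus $\varphi_{0,\lambda}$ maps a subspace of dimension $n-e'+1$ into one of dimension $n-e'$.
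This contradicts tameness.
\end{proof}

Take $\varphi=\mathrm{id}$ and apply Lemma~\ref{Lem:gauge}.
We see that $(x;w)$ is the unique admissible center whose weights are lexicographically minimal.
This is the property which characterizes the center of \cite{ATW}.

\begin{Def}
We call $(x;w)$ the \emph{canonical center} of $I$ and denote its gauge by $\sigma_I$.
We put $\inv(I):=(1/w_1,\dots,1/w_n)$, with $1/0=\infty$.
\end{Def}

Applying Theorem~\ref{Thm:main} in both directions gives

\begin{Cor}\label{Cor:sym}
Suppose $\varphi$ and $\varphi^{-1}$ are tame, $|I|\circ\varphi\le\sigma_J$ and $|J|\le\sigma_I\circ\varphi$.
Then $\inv(I)=\inv(J)$ and $\sigma_I\circ\varphi=\sigma_J$.
\end{Cor}

\begin{Thm}[Theorem~\ref{A}]\label{Thm:Lip}
In situation {\rm(an)}, let $I,J\subset R$ be non-zero proper ideals with canonical centers $(x;w)$ and $(y;w')$.
Let $\varphi$ be a germ of a bi-Lipschitz homeomorphism of $(k^n,0)$ with $\|I\|\circ\varphi\asymp\|J\|$.
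Then $w=w'$ and
\[
\max_{w_i>0}\|x_i\circ\varphi\|^{1/w_i}\asymp\max_{w_i>0}\|y_i\|^{1/w_i}.
\]
\end{Thm}

\begin{proof}
The hypothesis gives $|I|\circ\varphi=|J|$ on $U$.
By Example~\ref{Ex:tame}(2) and Corollary~\ref{Cor:sym}, we get $w=w'$ and $\sigma_I\circ\varphi=\sigma_J$.
If one side of the asserted relation were not bounded by a multiple of the other, a sequence tending to $0$ would witness this.
Its class would be a point of $U$ where $\sigma_I\circ\varphi\ne\sigma_J$.
\end{proof}

The hypothesis holds for the ideals of map germs that are bi-Lipschitz right, right-left, or contact equivalent \cite{BF}.

\begin{Cor}\label{Cor:Lip}
Let $I$ be as in Theorem~\ref{Thm:Lip} and $b:=\ord(I)$.
\begin{enumerate}
\item The codimension $\tau$ of the directrix of the pair $(I,b)$, and the number $\delta$ of its characteristic polyhedron, are bi-Lipschitz invariants of $I$.
\item If $I$ is bi-Lipschitz equivalent to $\langle y_1^{a_1},\dots,y_e^{a_e}\rangle$, then there are analytic coordinates $(x)$ with $\|I\|\asymp\max_{i\le e}\|x_i\|^{a_i}$.
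\end{enumerate}
\end{Cor}

\begin{proof}
Write $\inv(I)=(a_1,\dots,a_n)$.
The directrix is cut out by the space $L$ of the first step of Construction~\ref{Con}, so $\tau$ is the number of entries equal to $b$.
The number $\delta$ (see \cite{Sch}) is the supremum of those $t$ for which the weight $1/b$ on $\tau$ coordinates and $1/(bt)$ on the others is admissible in some coordinates.
For given $t$ this involves only a finite jet, so it does not matter whether formal coordinates are allowed.
Hence $\delta=a_{\tau+1}/a_1$ if $\tau<n$, which gives (1).
For (2), order the exponents increasingly.
The construction then shows that $\langle y_1^{a_1},\dots,y_e^{a_e}\rangle$ has canonical center $(y;1/a_1,\dots,1/a_e,0,\dots,0)$.
\end{proof}

\begin{Ex}
The family $z^5+ty^6z+xy^7+x^{15}$ of Brian\c con and Speder \cite{BS} is topologically trivial.
Its invariant is $(5,8,8)$ for $t=0$ and $(5,\frac{15}{2},15)$ for $t\ne0$.
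We recover the known fact that it is not bi-Lipschitz trivial, over $\IR$ and $\IC$ at once.
\end{Ex}

\section{Multiplicity and the center of a variety}

From now on we are in situation (alg).
Let $X\subset\IA^n$ be reduced of pure dimension $d$, with $0<d<n$ and $0\in X$.
Put $c:=n-d$, $m:=\mult_0X$ and $X_U:=X(K)\cap U$.
Let $B$ be the henselian local ring of $X$ at $0$, a quotient of $R$.

Coordinates $(y,z)=(y_1,\dots,y_d;z_1,\dots,z_c)$ are \emph{transversal} if the tangent cone of $X$ meets $V(y)$ only in the origin.
Equivalently, $(y)$ generates a reduction of the maximal ideal of $B$.
Then $B$ is finite and torsion-free of rank $m$ over $k\langle y\rangle$.
Let $\zeta\in B^c$ be the image of $z$, and let $\Lambda=(\Lambda_1,\dots,\Lambda_c)$ be new variables.
The norm of this extension defines the polynomial
\[
F(y,z;\Lambda):=\operatorname{Norm}\big(\Lambda\cdot(z-\zeta)\big)\in k\langle y\rangle[z,\Lambda].
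\]
Let $I_F\subset R$ be generated by the coefficients of $F$ with respect to $\Lambda$.
Describing the multiplicity by such characteristic polynomials is an idea of Villamayor \cite{Vi}.
For a hypersurface, $I_F$ is the ideal of $X$.

Let $\eta\in\fm^d$.
Evaluation at $\eta$ extends to the integral closure of $k\langle y\rangle$ in a splitting field of $F$.
Hence
\begin{equation}\label{eq:split}
F(\eta,z;\Lambda)=\prod_{j=1}^m\Lambda\cdot(z-\zeta_j(\eta)),\qquad(\eta,\zeta_j(\eta))\in X_U.
\end{equation}
Every point of $X_U$ over $\eta$ occurs here, because $F$ vanishes on $X$.
Transversality gives $|\zeta_j(\eta)|\le|\eta|$, so $|I_F|(p)\le|p|^m$.
As $F(0,z;\Lambda)=(\Lambda\cdot z)^m$, Lemma~\ref{Lem:gauge} shows that $\ord(I_F)=m$.

For $p\in U$ define
\[
\rho_X(p):=\max\big\{\,|\partial^\alpha f(p)|^{1/(m-|\alpha|)}\ \big|\ f\text{ a coefficient of }F,\ |\alpha|<m\,\big\}\le|p|.
\]
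Quantities of this kind govern the Nash multiplicity sequences of arcs \cite{BEP}.
The canonical weights of $I_F$ are at most $1/m$, so $\nu(\partial^\alpha f)\ge1-|\alpha|/m$.
Thus
\begin{equation}\label{eq:sandwich}
|I_F|\le\rho_X^m\le\sigma_{I_F}.
\end{equation}

We now recover $\rho_X$ from the set $X_U$ alone.
For $0\ne\lambda\in\fm$, put
\[
X_{p,\lambda}:=\big\{\res((q-p)/\lambda)\ \big|\ q\in X_U,\ |q-p|\le|\lambda|\big\}\subseteq k^n.
\]
A subset of $k^n$ is a \emph{cone} if it is stable under $k^\times$.
Whether $X_{p,\lambda}$ is a cone does not depend on the coordinates.

\begin{Prop}\label{Prop:cone}
The set $X_{p,\lambda}$ is a cone if $|\lambda|>\rho_X(p)$, and it is not a cone if $|\lambda|=\rho_X(p)$.
Hence $\rho_X(p)$ is the largest $|\lambda|$ for which $X_{p,\lambda}$ is not a cone, and it is $0$ if there is no such $\lambda$.
\end{Prop}

\begin{proof}
Let $|\lambda|\ge\rho_X(p)$ and $p=(\eta,\theta)$.
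By \eqref{eq:Taylor}, for $\xi\in\cO^n$ the polynomial $\lambda^{-m}F(p+\lambda\xi;\Lambda)$ has coefficients in $\cO$.
Its residue is $\overline F(\res\xi;\Lambda)$, where
\[
\overline F(\xi;\Lambda):=\sum_{|\alpha|\le m}\res\big(\lambda^{|\alpha|-m}\partial^\alpha F(p;\Lambda)/\alpha!\big)\,\xi^\alpha .
\]
This is homogeneous of degree $m$ in $\xi$ if and only if $|\lambda|>\rho_X(p)$.

Write $\xi=(a,b)\in\cO^d\times\cO^c$.
By \eqref{eq:split},
\[
\lambda^{-m}F(p+\lambda\xi;\Lambda)=\prod_j\Lambda\cdot(b-\beta_j),\qquad\beta_j:=(\zeta_j(\eta+\lambda a)-\theta)/\lambda .
\]
The coefficient of $\Lambda_i^m$ is a monic polynomial in $b_i$ mapping $\cO$ to $\cO$.
Since $k$ is infinite, its coefficients, and hence its roots, lie in $\cO$.
So $\beta_j\in\cO^c$ and $\overline F(\res a,b;\Lambda)=\prod_j\Lambda\cdot(b-\res\beta_j)$.
In particular, the points $\res\beta_j$ depend only on $\res a$, and they form the fiber of $X_{p,\lambda}$ over it.
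It follows that $X_{p,\lambda}$ is the common zero set of the coefficients of $\overline F$ with respect to $\Lambda$.
This proves the first assertion.

Conversely, suppose that $X_{p,\lambda}$ is a cone, and fix $0\ne\Lambda\in k^c$.
The zero set of $\overline F(\,\cdot\,;\Lambda)$ is $X_{p,\lambda}+(0\times\ker\Lambda)$, which is again a cone.
So this polynomial is homogeneous.
It has degree $m$, since it contains $(\Lambda\cdot b)^m$.
This holds for all $\Lambda$, and therefore $|\lambda|>\rho_X(p)$.
\end{proof}

Thus $\rho_X$ does not depend on the transversal coordinates.
By \eqref{eq:sandwich}, Corollary~\ref{Cor:sym} for $\varphi=\mathrm{id}$, and Lemma~\ref{Lem:gauge}, neither does the canonical center of $I_F$.

\begin{Def}
The \emph{center of $X$ at $0$} is the canonical center of $I_F$.
We write $\sigma_X$ for its gauge and $Z_0$ for its support, and we put $\inv_0(X):=\inv(I_F)$.
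\end{Def}

Only henselian local rings are involved, so this defines $\inv_a(X)$ and $Z_a$ at every point $a$ of a reduced subscheme $X$ of pure dimension in a smooth variety.
The first entry of $\inv_a(X)$ is $\mult_aX$.
Taking the product with $\IA^1$ leaves $F$ unchanged and only appends an entry $\infty$.
Such entries are ignored when we compare invariants, and in this sense the invariant and the center are compatible with smooth morphisms.

\begin{Thm}[Theorem~\ref{B}]\label{Thm:riso}
Let $X,Y\subset\IA^n$ be reduced of pure dimension $d$, both containing $0$.
If $\varphi$ is a risometry with $\varphi(Y_U)=X_U$, then
\[
\inv_0(X)=\inv_0(Y)\quad\text{and}\quad\sigma_X\circ\varphi=\sigma_Y.
\]
\end{Thm}

\begin{proof}
We have $X_{\varphi(q),\lambda}=Y_{q,\lambda}$ for all $q$ and $\lambda$, so $\rho_X\circ\varphi=\rho_Y$ by Proposition~\ref{Prop:cone}.
In view of \eqref{eq:sandwich} and Corollary~\ref{Cor:sym}, it remains to see that $m':=\mult_0Y$ equals $m$.
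By symmetry it is enough to prove $m'\le m$.

Choose linear coordinates transversal for both $X$ and $Y$.
Consider the chart $y=(y_1,y_1a)$, $a\in\IA^{d-1}$, of the blowup of the origin of $\IA^d$.
The functions $\zeta_i/y_1$ are integral over this chart, and near a general point $(0,a_0)$ the covering is branched only along $y_1=0$.
By Abhyankar's lemma there is an $N$ such that
\[
F(s^N,s^Na,z;\Lambda)=\prod_{j=1}^m\Lambda\cdot\big(z-s^Ng_j(s,a)\big),\qquad g_j\in k\langle s,a-a_0\rangle^c.
\]
Choose $s_0\in\fm$ such that $\lambda:=s_0^N$ satisfies $|\lambda|>|\varphi(0)|$, and let
\[
D:=\{\eta\in\fm^d\mid|\eta-\lambda(1,a_0)|<|\lambda|\}.
\]
Each $\eta\in D$ is uniquely of the form $(s^N,s^Na)$ with $s\in s_0(1+\fm)$ and $a\in a_0+\fm^{d-1}$.
For two such points,
\[
|s^Ng_j(s,a)-s'^Ng_j(s',a')|\le|\lambda|\max\{|s-s'|/|s_0|,\,|a-a'|\}=|\eta-\eta'| .
\]
So over $D$ the set $X_U$ is a union of $m$ graphs, and two points on the same graph satisfy $|\Delta z|\le|\Delta y|$.

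Since $D$ is Zariski dense and $Y$ is reduced, some $\eta\in D$ has $m'$ distinct preimages $q_i\in Y_U$.
They satisfy $|q_i|=|\lambda|$, so the $\varphi(q_i)$ also lie over $D$.
As $\varphi$ is a risometry and the $q_i$ have the same $y$-coordinate, any two of the $\varphi(q_i)$ satisfy $|\Delta y|<|\Delta z|$.
They lie on different graphs, so $m'\le m$.
\end{proof}

Next we show that $\inv_a(X)$ can serve as a resolution invariant.
Given a center $(x;w)$ on a smooth variety $M$, let $\ell$ be the least positive integer with all $\ell w_i\in\mathbb Z$, and put
\[
\widetilde M:=\Spec\cO_M[s,x_i'\mid w_i>0]/\langle x_i-s^{\ell w_i}x_i'\rangle .
\]
The \emph{weighted blowup} is the stack $[\widetilde M_+/\mathbb G_m]$, where $\widetilde M_+:=\widetilde M\setminus V(x')$; see \cite{ATW,Wl}.
We use the following results of \cite{ATW} for a non-zero ideal $I$ on $M$.
\begin{enumerate}
\item[(W1)] The function $a\mapsto\inv_a(I)$ is upper semi-continuous.
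Its values lie in a well-ordered set depending only on $\dim M$.
\item[(W2)] Near $a$, the locus where the invariant equals $\inv_a(I)$ is the support of the canonical center at $a$.
This center is also the canonical one at the other points of that locus.
\item[(W3)] After the weighted blowup of this center, the transform $s^{-\ell}I$ has invariant smaller than $\inv_a(I)$ at all points over $a$.
\end{enumerate}

\begin{Lem}\label{Lem:spread}
Let $V$ be a smooth variety and $X\subset V\times\IA^c$ a reduced closed subscheme of pure dimension $\dim V$, finite over $V$ of generic degree $m$.
Define $F$ and $I_F$ by the norm as before.
For $a\in X$ we have $\mult_aX\le m$ and $\ord_aI_F\le m$.
If one of these is an equality, then so is the other, and the center of $X$ at $a$ is the canonical center of $I_F$ at $a$.
\end{Lem}

\begin{proof}
Let $(y)$ be coordinates at the image of $a$ in $V$.
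The degree $m$ is the sum of the multiplicities of the ideal $\langle y\rangle$ at the points of the fiber.
Hence $\mult_aX\le m$.
By Rees's theorem, equality holds exactly if $a$ is alone in its fiber and $(y,z-z(a))$ is transversal.
In that case $F$ is the polynomial attached to these coordinates, so $\ord_aI_F=m$ and the two centers agree.

The coefficient of $\Lambda_i^m$ in $F$ is monic of degree $m$ in $z_i-z_i(a)$, so $\ord_aI_F\le m$.
If equality holds, these monic equations show that $a$ is alone in its fiber and that each $z_i-z_i(a)$ is integral over $\langle y\rangle$ on $X$.
Hence $\mult_aX=m$.
\end{proof}

\begin{Prop}\label{Prop:drop}
Statements {\rm(W1)--(W3)} hold for $\inv_a(X)$ and the center of $X$, with the strict transform of $X$ in {\rm(W3)}.
\end{Prop}

\begin{proof}
Let $(x;w)$ be the center at $a$, let $m:=\mult_aX$, and let $\tau$ be the number of weights equal to $1/m$.
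We first arrange that $(x)$ is transversal.
For any transversal coordinates, the initial forms of degree $m$ of $I_F$ define a cone of codimension at least $c$ which contains the tangent cone of $X$.
By admissibility, these forms involve only $x_1,\dots,x_\tau$.
Hence $\tau\ge c$, and after a general linear change of $x_1,\dots,x_\tau$ the coordinates $z:=(x_1,\dots,x_c)$, $y:=(x_{c+1},\dots,x_n)$ are transversal.
We define $F$ with them.

Passing to an \'etale neighborhood, we may assume that $M=V\times\IA^c$ as in Lemma~\ref{Lem:spread}.
At each point of $X$, either the invariants and centers of $X$ and $I_F$ coincide, or both invariants have first entry less than $m$.
This gives (W1) and (W2).

All $z_i$ have weight $1/m$.
So $\widetilde M=\widetilde V\times\IA^c$ with $z=s^{\ell/m}z'$, where $\widetilde V$ is the smooth variety formed from $V$ and the $y_i$ of positive weight.
By admissibility, $F':=s^{-\ell}F$ lies in $\cO_{\widetilde V}[z',\Lambda]$.
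It vanishes on the strict transform $X'\subset\widetilde M$, the closure of the preimage of $X$ in $\{s\ne0\}$.
The coefficient of $\Lambda_i^m$ in $F'$ is monic in $z_i'$, so $X'$ is finite over $\widetilde V$.
Restricting to $s\ne0$, we see that $X'$ has generic degree $m$ and that $F'$ is its norm polynomial.

Let $a'\in X'\cap\widetilde M_+$ lie over $a$.
By Lemma~\ref{Lem:spread}, either $\mult_{a'}X'<m$, or
\[
\inv_{a'}(X')=\inv_{a'}(s^{-\ell}I_F)<\inv_a(I_F)=\inv_a(X).
\]
Since $\widetilde M_+$ is a smooth cover of the weighted blowup, (W3) follows.
\end{proof}

\section{Riso-strata and resolution}

Let us recall the notions of \cite{BWH}, for which $K$ is taken to be spherically complete.
The \emph{riso-triviality space} at $0$ of a tuple of constructible subsets of $\IA^n$ consists of those $v\in k^n$ with the following property:
there is a risometry $\psi$ of $U$ such that $\psi^{-1}(T(K)\cap U)$ is invariant under translation by $\fm v$, for each member $T$ of the tuple.
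It is a linear subspace.
For the single set $X$ it is denoted by $\rtsp_0(X)$, and it agrees with the intrinsic space defined in \cite{Mon}.

The riso-stratification is obtained by sorting points according to the dimension of this space, adding the resulting sets to the tuple, and repeating until the process stabilizes.
We need two of its properties.
\begin{enumerate}
\item[(R1)] Each stratum $S_i\subseteq X$ is empty or smooth of pure dimension $i$, the sets $S_{\le i}$ are closed, and $S_{\dim X}$ is the smooth locus.
The strata do not depend on the embedding and are compatible with \'etale morphisms \cite[Theorem~1.1]{Mon}.
\item[(R2)] At a point of $S_i$, the riso-triviality space of the pair $(X,S_i)$ has dimension at least $i$.
This follows from the stabilization of the process \cite[\S1.1]{BWH}.
\end{enumerate}
By (R1), the strata are also defined on Deligne--Mumford stacks.

\begin{Thm}[Theorem~\ref{B}]\label{Thm:strata}
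For every $a\in X$ we have $\rtsp_a(X)\subseteq T_aZ_a$.
If $a\in S_i$, then $S_i\subseteq Z_a$ near $a$.
In particular, the invariant of $X$ is locally constant on $S_i$.
\end{Thm}

\begin{proof}
A general projection identifies a neighborhood of $a$ in $X$ with an open subset of a closed subscheme of $\IA^n$, where $n=\dim M$.
Two presentations of the henselian local ring of $X$ as a quotient of $R$ differ by an automorphism of $R$.
So we may assume $M=\IA^n$ and $a=0$.

Let $0\ne v\in\rtsp_0(X)$, with risometry $\psi$, and let $0\ne\lambda\in\fm$.
Then
\[
\varphi(q):=\psi(\psi^{-1}(q)+\lambda v)
\]
is a risometry preserving $X_U$.
The point $p:=\varphi(0)$ satisfies $|p-\lambda v|<|\lambda|$, and $\sigma_X(p)=\sigma_X(0)=0$ by Theorem~\ref{Thm:riso}.
So $p$ is a point of $Z_0$.
By \eqref{eq:Taylor}, the initial form of every $f\in R$ with $f(p)=0$ vanishes at $v$.
In particular, $v\in T_0Z_0$.

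Now let $0\in S_i$, and let $v$ lie in the riso-triviality space of $(X,S_i)$.
Then $\varphi$ also preserves $S_i$, so $p$ is a point of $S_i\cap Z_0$ and $v$ lies in the tangent cone of this intersection.
By (R2), the intersection has dimension at least $i$.
As $S_i$ is smooth of dimension $i$, its germ is contained in $Z_0$.
The last assertion follows from (W2) in Proposition~\ref{Prop:drop}.
\end{proof}

The same argument applies to the Lipschitz vector fields which trivialize Mostowski's stratifications \cite{Mos}.

\begin{Cor}\label{Cor:flow}
Let $X\subset\IC^n$ be reduced, algebraic and of pure dimension.
Let $\Phi_t$ be the local flow of a Lipschitz vector field on an open subset of $\IC^n$.
If $\Phi_t$ preserves $X$, then the invariant of $X$ is constant along the trajectories in $X$.
\end{Cor}

\begin{proof}
By Proposition~\ref{Prop:drop}, it suffices to show for $0\in X$ that $\Phi_t(0)\in Z_0$ for small $t$.
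Suppose this fails along a sequence $t_j\to0$.
The ultrapower $K$ of $\IC$ is algebraically closed, so it may be used in situation (alg).
The Lipschitz constants of $\Phi_{t_j}-\mathrm{id}$ tend to $0$.
Hence these maps define a risometry $\varphi$ preserving $X_U$.
Theorem~\ref{Thm:riso} gives $\sigma_X(\varphi(0))=0$, so $\Phi_{t_j}(0)\in Z_0$ for infinitely many $j$.
This is a contradiction.
\end{proof}

\begin{Thm}[Theorem~\ref{C}]\label{Thm:res}
Let $X\subset M$ be reduced, of pure dimension and singular.
The locus where the invariant of $X$ is maximal is smooth, closed, contained in the singular locus, and a union of connected components of riso-strata.
The centers of $X$ at its points glue to a center on $M$.
Repeatedly taking the weighted blowup of this center and the strict transform makes $X$ smooth after finitely many steps.
\end{Thm}

\begin{proof}
By Proposition~\ref{Prop:drop}, the maximum is attained on a smooth closed subset, and \'etale locally along it the centers at all its points are given by one center.
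By uniqueness these local centers glue.
The same works on a smooth Deligne--Mumford stack.
A reduced scheme of pure dimension is smooth exactly where its multiplicity is $1$, so the locus consists of singular points.
It is a union of connected components of strata by Theorem~\ref{Thm:strata}.
By Proposition~\ref{Prop:drop}, each blowup lowers the maximum of the invariant within a well-ordered set.
Hence the process ends, and then $X$ is smooth.
\end{proof}

The following hypersurface is used in \cite{ATW} to show the need for weights.
It also answers the literal form of \cite[Question~1.6]{Mon}.

\begin{Ex}\label{Ex:ordinary}
Let $X=V(x^2-y_1y_2y_3)\subset\IA^4$.
Its singular locus is the union of the three $y$-axes.
By (R1), near the origin both $S_{\le1}$ and $S_{\le2}$ equal this union, and $S_{\le3}=X$.
None of them is regular.
So on any threefold containing a point with this local ring, the only regular center of the form $S_{\le d}$ is the finite set $S_0$.
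If the point does not lie in $S_0$, it survives the blowup.
If it does, the $y_1$-chart again has the equation $x^2=y_1y_2y_3$.
Thus no sequence of ordinary blowups in regular centers $S_{\le d}$ resolves $X$.
\end{Ex}

\section{Riso-triviality and the ridge}

The ridge $\Rid_a(X)$ is the group scheme of translations of $T_aX$ which preserve the tangent cone with its scheme structure.
In characteristic zero it is a linear subspace.
Monreal showed that $\rtsp_a(X)$ preserves the reduced tangent cone \cite[Theorem~1.2]{Mon}.
We show that this does not extend to the scheme structure.

\begin{Thm}[Theorem~\ref{D}]\label{Thm:ridge}
Let $S\subset\IA^5$ be the surface
\[
z^2=x_1^4+x_2^4,\qquad y_1^3=x_1z-x_2^3,\qquad y_2^3=x_2z-x_1^3,
\]
and let $X\subset S\times\IA^4\subset\IA^9$ be given by
\[
x_1u_1+x_2u_2+u_3^2=tz .
\]
Then $X$ is a normal complete intersection of dimension $5$, the $t$-axis is contained in $\rtsp_0(X)$, and $\Rid_0(X)=0$.
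\end{Thm}

\begin{proof}
\emph{Normality.}
The scheme $S$ is finite and flat over the $(x_1,x_2)$-plane.
The surface $S'=V(z^2-x_1^4-x_2^4)\subset\IA^3$ has an isolated singularity.
The norms to $k[x_1,x_2]$ of the functions $x_1z-x_2^3$ and $x_2z-x_1^3$ on $S'$ are
\[
x_2^6-x_1^2x_2^4-x_1^6\quad\text{and}\quad x_1^6-x_1^4x_2^2-x_2^6.
\]
Their product is square-free, since $T^3-T^2-1$ and $T^3+T-1$ have six distinct non-zero roots.
So the divisors of the two functions are reduced and have no common component.
Therefore $S$ is regular outside a finite set.

On $S\setminus\{0\}$ we have $(x_1,x_2)\ne0$, and over this set $X$ is an $\IA^3$-bundle.
The fiber of $X$ over $0\in S$ has dimension $3$.
Hence $X$ is a complete intersection of dimension $5$ which is regular in codimension one, and so it is normal.

\smallskip
\noindent\emph{The ridge.}
The four equations have order at least $2$, so the ideal $\mathfrak c$ of the tangent cone contains no non-zero linear form.
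It contains
\[
Q:=x_1u_1+x_2u_2+u_3^2-tz .
\]
If $v\in\Rid_0(X)$, then $Q(\,\cdot+v)\in\mathfrak c$.
As $\mathfrak c$ is homogeneous, the linear part of this polynomial vanishes.
Thus the $x$-, $u$-, $t$- and $z$-components of $v$ are zero.
Moreover, $v$ lies on the tangent cone, and $\mathfrak c$ contains the forms
\[
(y_1^3+x_2^3)^2-x_1^2(x_1^4+x_2^4)\quad\text{and}\quad(y_2^3+x_1^3)^2-x_2^2(x_1^4+x_2^4).
\]
So the $y$-components vanish too, and $v=0$.

\smallskip
\noindent\emph{Riso-triviality.}
For $p=(x_1,x_2,y_1,y_2,z)\in\fm^5$ define $h(p)\in\fm^3$ by
\[
h(p):=\begin{cases}
\big((y_1^3+x_2^3)/x_1^2,\ 0,\ 0\big)&\text{if }|x_1|=|p|\ne0,\\
\big(0,\ (y_2^3+x_1^3)/x_2^2,\ 0\big)&\text{if }|x_1|<|x_2|=|p|,\\
0&\text{otherwise.}
\end{cases}
\]
Then $|h(p)|\le|p|$.
We claim that $|h(p)-h(p')|\le|p-p'|$.
This is clear if $|p-p'|\ge\max\{|p|,|p'|\}$.
Otherwise $|p-p'|<|p|=|p'|$, and both points fall under the same case.
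In the first two cases, $h$ is homogeneous of degree one.
After scaling to $|p|=1$, it is a polynomial over $k$ divided by the square of a coordinate which is a unit at both points.
The claim follows.

Consequently $|t\,h(p)-t'h(p')|<|(p,t)-(p',t')|$ for distinct points $(p,t)$ and $(p',t')$ of $\fm^6$.
So
\[
\psi(p,u,t):=(p,\ u+t\,h(p),\ t)
\]
is a risometry of $\fm^9$.

For $p\in S(K)\cap\fm^5$, the equations give $|z|\le|x|^2$ and $|y|\le|x|$, so $|p|=|x|$.
They then also give $x_1h_1(p)+x_2h_2(p)=z$.
Therefore
\[
\psi^{-1}(X_U)=\{(p,u,t)\in\fm^9\mid p\in S(K),\ x_1u_1+x_2u_2+u_3^2=0\},
\]
and this set is invariant under translations in $t$.
\end{proof}

\begin{Rk}\label{Rk:ideal}
The ideal $I_X$ of this variety has order $2$ at the origin and order $1$ at all other points of $X$, because $dQ$ vanishes on $X$ only at $0$.
So the canonical center of $I_X$ is supported at the origin, and its tangent space does not contain $\rtsp_0(X)$.
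This is why Theorem~\ref{Thm:strata} needs $I_F$ in place of $I_X$.
By Corollary~\ref{Cor:sym}, every risometry preserving the function $|I_X|$ fixes the origin.
Hence riso-triviality of a reduced variety does not imply riso-triviality of this function; compare the question on algebraic riso-stratifications in \cite[\S1.5]{BWH}.
\end{Rk}

\end{document}
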